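\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\qedsymbol}{Q.E.D.}

\title{A note on Langer's criteria for $k$-jet ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Langer's Reider type criteria for generation
of jets by adjoint divisors at smooth points and rational singularities
of a normal surface, boundary cases included. The proof uses no sheaves
of rank two. The required curve is a minimal curve on whose sections one
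fixed linear form vanishes.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a normal complex projective surface. A Cartier divisor
$A$ on $X$ is called \emph{$k$-jet ample} when
\begin{equation}\label{res}
H^0(\O_X(A))\longrightarrow
H^0\bigl(\O_X(A)\otimes\O_X/m_{x_1}^{k_1}\cdots m_{x_r}^{k_r}\bigr)
\tag{$*$}
\end{equation}
is surjective for all distinct points $x_i$ and all $k_i\ge1$ with
$\sum k_i=k+1$. Surjectivity for $r=1$, $x_1=x$ means that $A$
\emph{generates $k$-jets at $x$}.

Langer \cite[Section 3]{La} proved the following extension of Reider's
theorem \cite{Re}. If $K_X+L$ fails to generate $k$-jets at a smooth or
rational point and $L^2$ exceeds an explicit bound, then the failure
already occurs on a Gorenstein cluster $\zeta$ in a curve $D$. This curve
satisfies two inequalities, one for its genus and one for $D^2$. His proof
constructs a reflexive sheaf of rank two and applies Bogomolov instability
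on normal surfaces. For the position of $\zeta$ on $D$, for the
inequalities, and for the Gorenstein property at a singular point, it
refers to two other works of his. The purpose of this note is to prove all
of this directly from the Zariski decomposition and the Kawamata--Viehweg
theorem, each applied once on a smooth surface.

These two tools are those of Miyaoka \cite{Mi} and Sakai \cite{Sa2}, whose
method gives a short proof of Reider's theorem; see \cite{YZ} for a recent
account. The closest result we know on normal surfaces is Enokizono's
\cite[Theorem 1.4]{En}. By means of an integral Zariski decomposition and
a vanishing theorem on normal surfaces, it produces a curve that meets a
given cluster and satisfies the inequality for $D^2$. It does not assert
that the failure persists on the curve, and it covers neither the genus
nor the boundary case. (For criteria with other constants, obtained from
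Bridgeland stability, see \cite{LT}.) On the other hand, once the failure
is known on a curve, Catanese, Franciosi, Hulek and Reid
\cite[Theorem 1.1]{CFHR} give the genus inequality on some subcurve. The
inequality for $D^2$, however, need not pass to subcurves.

We avoid this difficulty by shrinking the curve first. We fix one linear
form $\lambda$ on the jets which kills all global sections. It determines
$\zeta$, which is Gorenstein by construction. Vanishing is used only to
find some curve whose sections are also killed by $\lambda$, and we show
that \emph{every minimal subcurve with this property satisfies all of
Langer's conclusions}. This is the new point. Lemma~\ref{genus} is an
adaptation of the ``automatic adjunction'' of \cite{CFHR}. The use of
vanishing, the removal of one component and the final computation in
Theorem~\ref{main} follow Miyaoka and Sakai. Measuring a cluster by an
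exceptional divisor on a resolution is also done in \cite{En}.

There are four sections. Section 1 lists the standard facts we use, and
Section 2 contains two lemmas on linear forms. In Section 3 we prove one
general theorem and read off from it Theorems 3.1, 3.1$'$, 3.3 and 3.4 of
\cite{La}. One clause of \cite[Theorem 3.3]{La} needs an extra hypothesis.
Section 4 shows this by an example, and also recovers the comparison of jet
ampleness with $k$-very ampleness. No result of \cite{La} is used.

\section{Preliminaries}

\noindent\textbf{1.1.}
A \emph{cluster} is a finite subscheme, and its degree is its length. A
\emph{curve} is a nonzero effective Weil divisor $D$, regarded as the
scheme with ideal $\O_X(-D)$. It has no embedded points, and
$p_aD=1-\chi(\O_D)$. For a $\Q$-divisor $B$ we write $B=B^+-B^-$, where
$B^+$ and $B^-$ are effective without common components.

Let $f\colon Y\to X$ be a resolution, that is, a birational morphism from
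a smooth projective surface. The intersection form is negative definite on
exceptional divisors. We use Mumford's pull-back $f^*$, which is orthogonal
to them, and put $DD'=f^*D\cdot f^*D'$. A divisor is
\emph{pseudoeffective} if it is numerically a limit of effective
$\Q$-divisors; this property is preserved by $f_*$. Put
$$\Delta=f^*K_X-K_Y=\sum_x\Delta_x,$$
where $\Delta_x$ is the part over $x$. If $f$ is the minimal resolution
over $x$, then $K_YC\ge0$ for all curves $C$ over $x$, and hence
$\Delta_x\ge0$.

\medskip
\noindent\textbf{1.2.}
We need three facts about $\Q$-divisors on the smooth surface $Y$.
\begin{itemize}
\item[(H)] If $Q^2\ge0$ and $QP>0$ for some nef $P$, then $Q$ is
pseudoeffective. Indeed, by the Hodge index theorem $Q$ lies in the
closure of that half of the cone of classes of positive square which
contains the ample classes. Rational classes in this half are effective by
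Riemann--Roch \cite[V.1.8]{Ha}.
\item[(Z)] (Zariski decomposition, \cite{Fu}.) A pseudoeffective $M$ is a
sum $P+N$ of $\Q$-divisors with $P$ nef, $N\ge0$, $PN=0$, and $N^2<0$
unless $N=0$.
\item[(V)] (Kawamata--Viehweg vanishing on surfaces, \cite{Mi},
\cite{Sa1}, \cite[Lemma 1.1]{EL}.) If $P$ is nef and $P^2>0$, then
$H^1(\O_Y(K_Y+\lceil P\rceil))=0$. No normal crossing hypothesis is needed.
\end{itemize}

\medskip
\noindent\textbf{1.3.}
Let $x$ be a smooth point or a rational singularity. In the first case let
$f$ be the blow-up over $x$ and $Z_x$ the exceptional curve, so that
$\Delta_x=-Z_x$. In the second let $f$ be the minimal resolution over $x$
and $Z_x$ the fundamental cycle. In both cases
$$f_*\O_Y(-nZ_x)=m_x^n\qquad(n\ge1);$$
for singular $x$ this is \cite[Theorem 4]{Ar}. Langer's constants are the
positive numbers
$$\delta(x,n)=
\begin{cases}
(n+1)^2&\text{if $x$ is smooth,}\\
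-(nZ_x+\Delta_x)^2&\text{if $x$ is singular.}
\end{cases}$$
The \emph{Seshadri constant} $\epsilon(L,x)$ is the supremum of those
$t\ge0$ for which $f^*L-tZ_x$ is nef. It does not depend on what $f$ does
over other points. If $t\ge 0$ and $f^*L-tZ_x$ is nef of square zero, then
$\epsilon(L,x)=t$, because the square is negative for larger $t$.

\section{Curves carrying a linear form}

Let $A$ be a Cartier divisor and $\eta$ a cluster such that
$H^0(\O_X(A))\to H^0(\O_\eta(A))$ is not surjective. Choose a nonzero
linear form $\lambda$ on the target which vanishes on the image. We call
$\lambda$ a \emph{relation} for $A$. Let $\I_\zeta$ be the largest ideal
of $\O_X$ such that $\lambda$ kills $\I_\zeta\O_\eta(A)$. It defines a
nonempty cluster $\zeta\subset\eta$, \emph{the cluster of $\lambda$}, and
$\lambda$ descends to $H^0(\O_\zeta(A))$. Trivialize $A$ along $\zeta$. By
the maximality of $\I_\zeta$, the pairing $(a,b)\mapsto\lambda(ab)$ on
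$\O_\zeta$ is nondegenerate. So the module $\O_\zeta$ is isomorphic to its
dual, which means that \emph{$\zeta$ is Gorenstein}. (This is Macaulay's
classical construction.)

\begin{definition}
A closed subscheme $V\subsetneq X$ \emph{carries} $\lambda$ if
$\zeta\subset V$ and $\lambda$ vanishes on the image of
$H^0(\O_V(A))\to H^0(\O_\zeta(A))$.
\end{definition}

This property passes to larger subschemes. It also survives the removal
of isolated and embedded points:

\begin{lemma}\label{pure}
If $V$ carries $\lambda$, then the largest effective divisor $D\subset V$
is nonzero and carries $\lambda$.
\end{lemma}

\begin{proof}
The sheaf $\I_D/\I_V$ has finite support. So every germ of $\I_D\O_X(A)$
at a point defines a global section of $\O_V(A)$ supported at that point,
and is therefore killed by $\lambda$. By the maximality of $\I_\zeta$ we
get $\I_D\subset\I_\zeta$, and in particular $D\ne0$. Since a sheaf with
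finite support has no $H^1$, every section of $\O_D(A)$ lifts to $V$, and
so it is killed by $\lambda$.
\end{proof}

\begin{lemma}\label{genus}
If a curve $D$ carries $\lambda$ and no smaller curve does, then
$$AD-\deg\zeta\le 2p_aD-2.$$
\end{lemma}

\begin{proof}
Let $\F$ be the kernel of $\O_D(A)\to\O_\zeta(A)$, and let
$\partial\colon H^0(\O_\zeta(A))\to H^1(\F)$ be the coboundary. As
$\lambda$ kills $\ker\partial$, we have $\lambda=\xi\circ\partial$ for a
linear form $\xi$ on $H^1(\F)$. By Serre duality, $\xi$ is the composition
of the trace with $H^1(\varphi)$ for some $\varphi\colon\F\to\omega_D$.

Write $\O_D(A)/\ker\varphi=\O_V(A)$, where $\zeta\subset V\subset D$. The
form $\xi$ factors through $H^1(\F/\ker\varphi)$. Hence $\lambda$ factors
through the coboundary of
$$0\to\F/\ker\varphi\to\O_V(A)\to\O_\zeta(A)\to0,$$
so $V$ carries $\lambda$. By Lemma~\ref{pure} and minimality $V=D$, that
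is, $\varphi$ is injective. At the generic points of $D$ the surface is
smooth, so $\F$ and $\omega_D$ have the same length there. Thus the
cokernel of $\varphi$ has finite support, and
\[
\chi(\O_D)+AD-\deg\zeta=\chi(\F)\le\chi(\omega_D)=-\chi(\O_D).\qedhere
\]
\end{proof}

\section{Main theorems}

In this section $L$ is a pseudoeffective Weil divisor on $X$ such that
$L^2>0$ and $A=K_X+L$ is Cartier. The first theorem makes no assumption on
the singularities.

\begin{theorem}\label{main}
Let $\lambda$ be a relation for $A$ with cluster $\zeta$. Let
$f\colon Y\to X$ be a resolution and $\Theta$ an effective exceptional
$\Q$-divisor with $f_*\O_Y(-\lfloor\Theta\rfloor)\subset\I_\zeta$. Put
$$M=f^*L-(\Theta-\Delta),\qquad\delta=-(\Theta-\Delta)^2,$$
and suppose that $L^2\ge\delta$. Then either $L^2=\delta$ and $M$ is nef,
or there is a curve $D$ such that
\begin{itemize}
\item[(a)] $\zeta\subset D$ and $H^0(\O_D(A))\to H^0(\O_\zeta(A))$ is not
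surjective;
\item[(b)] $LD-\deg\zeta\le2p_aD-2-K_XD$;
\item[(c)] $L-2D$ is pseudoeffective and numerically nontrivial;
\item[(d)] $LD-\delta/4\le D^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $K_Y+M=f^*A-\Theta$ and $M^2=L^2-\delta\ge0$.

\smallskip
\emph{Step 1: lifting $\lambda$ to $Y$.}
Put $W=\lfloor\Theta\rfloor$. For a divisor $T\ge W$ with integer
coefficients, let $V_T\supset\zeta$ be the subscheme of $X$ with ideal
$f_*\O_Y(-T)$. The largest divisor in $V_T$ is $f_*T$. We have
$$H^0(\O_{V_T}(A))\subset H^0(\O_T(f^*A)),$$
with equality if $R^1f_*\O_Y(-T)=0$. Taking $T=W$, extend $\lambda$ from
the left side to a linear form on $H^0(\O_W(f^*A))$. Call $T\ge W$
\emph{good} if this form kills the image of $H^0(\O_T(f^*A))$.

\emph{The curves carrying $\lambda$ are exactly the divisors $f_*T$ with
$T$ good.} Indeed, if $T$ is good, then $V_T$ carries $\lambda$, and so
does $f_*T$ by Lemma~\ref{pure}. Conversely, let $D$ carry $\lambda$ and
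let $\tilde D$ be its strict transform. Choose an exceptional divisor $B$
with $-B$ relatively ample; it contains each exceptional curve with
positive coefficient. For $n\gg0$ the divisor $T=\tilde D+nB$ satisfies
$T\ge W$ and, by Serre's theorem, $R^1f_*\O_Y(-T)=0$. Since $V_T\supset D$,
it is good.

\smallskip
\emph{Step 2: the curve.}
For $H$ ample on $X$ we have $M\cdot f^*H=LH>0$, because $L$ is
pseudoeffective and $L^2>0$. By (H) and (Z) there is a Zariski
decomposition $M=P+N$, and $P^2=M^2-N^2$. If $P^2=0$, then $M^2=0$ and
$N=0$, which is the first alternative. Assume from now on that $P^2>0$.

The divisor $T_0=\lfloor\Theta+N\rfloor\ge W$ satisfies
$f^*A-T_0=K_Y+\lceil P\rceil$. By (V), all sections of $\O_{T_0}(f^*A)$
come from $H^0(\O_Y(f^*A))=H^0(\O_X(A))$. So $T_0$ is good, and $f_*T_0$
carries $\lambda$. Let $D\le f_*T_0$ be any minimal curve carrying
$\lambda$. Then (a) is clear, and (b) is Lemma~\ref{genus}.

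\smallskip
\emph{Step 3: removing a component.}
Let $T$ be minimal among the good divisors with $f_*T=D$, and put
$G=(T-\Theta)^+$. Thus $f_*G=D$. We claim that
\begin{equation}\label{neg}
(M-G)C\le0\quad\text{for every component $C$ of $G$.}
\end{equation}
The coefficient of $C$ is larger in $T$ than in $\Theta$, so $T-C\ge W$.
But $T-C$ is not good: this follows from the minimality of $T$ if $C$ is
exceptional, and from that of $D$ otherwise. Hence the surjection
$\O_T(f^*A)\to\O_{T-C}(f^*A)$ is not surjective on global sections, and
its kernel
$$\O_C(f^*A-T+C)=\omega_C(M+\Theta-T)$$
has nonzero $H^1$. By duality on the integral curve $C$ we get
$(M+\Theta-T)C\le0$. Now $M+\Theta-T=M-G+(T-\Theta)^-$, and the last term
is effective and does not contain $C$. This proves \eqref{neg}.

\smallskip
\emph{Step 4: intersection numbers.}
Since $D\le f_*N$, the divisor $\Gamma=(G-N)^+$ is exceptional. Its
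components are components of $G$, so \eqref{neg} gives
$$0\ge(M-G)\Gamma=\bigl(P+(G-N)^--\Gamma\bigr)\Gamma\ge-\Gamma^2.$$
Therefore $\Gamma=0$. Thus $G\le N$ and $PG=0$. For $Q=M-2G$ we obtain,
using \eqref{neg} again,
$$QP=P^2>0,\qquad Q^2=M^2-4(M-G)G\ge L^2-\delta\ge0.$$
By (H), $Q$ is pseudoeffective, and hence so is $f_*Q=L-2D$. Write
$Q=f^*(L-2D)+R$ with $R$ exceptional. Then
$$(L-2D)^2=Q^2-R^2\ge L^2-\delta,$$
which is (d). Finally, if $L-2D$ were numerically trivial, we would have
$R^2=Q^2\ge0$, so $R=0$ and $QP=0$, a contradiction. This proves (c).
\end{proof}

Langer's criteria follow by choosing $\Theta$.

\begin{theorem}[{\cite[Theorems 3.1 and 3.1$'$]{La}}]\label{one}
Let $x$ be a smooth point or a rational singularity at which $A$ does not
generate $k$-jets, and let $L^2\ge\delta(x,k+1)$. Then at least one of the
following holds.
\begin{itemize}
\item[(1)] There are a Gorenstein cluster $\zeta$ with
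$m_x^{k+1}\subset\I_\zeta$ and a curve $D$ which satisfy {\rm(a)},
{\rm(b)}, {\rm(c)} and
$$LD-\tfrac14\delta(x,k+1)\le D^2.$$
In particular $\O_D(A)$ does not generate $k$-jets at $x$. If $A$
generates $(k-1)$-jets at $x$, then $m_x^k\not\subset\I_\zeta$.
\item[(2)] $L^2=\delta(x,k+1)$, and $\epsilon(L,x)$ equals $k+2$ if $x$ is
smooth and $k+1$ if $x$ is singular.
\end{itemize}
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 3.3]{La}}]\label{several}
Let $x_1,\dots,x_r$ be distinct points, each smooth or a rational
singularity. Suppose that \eqref{res} is not surjective and that
$L^2>\sum\delta(x_i,k_i)$. Then there is a curve $D$ satisfying {\rm(c)}
such that \eqref{res} remains nonsurjective with $\O_D(A)$ in place of
$\O_X(A)$, and
$$LD-\sum\deg\O_X/m_{x_i}^{k_i}\le2p_aD-2-K_XD,\qquad
LD-\tfrac14\sum\delta(x_i,k_i)\le D^2.$$
The curve passes through each $x_i$ whose omission makes \eqref{res}
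surjective.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{one} and \ref{several}]
For Theorem~\ref{one} put $r=1$, $x_1=x$ and $k_1=k+1$. Choose a relation
$\lambda$ on the target of \eqref{res}. Its cluster $\zeta$ is Gorenstein,
and $\prod m_{x_i}^{k_i}\subset\I_\zeta$. Let $f$ be the minimal
resolution of $X$ followed by the blow-up of the smooth points among the
$x_i$, and put
$$\Theta=\sum_ik_iZ_{x_i}+\sum_{y\notin\{x_1,\dots,x_r\}}\Delta_y.$$
By 1.1 and 1.3, $\Theta$ is effective and
$f_*\O_Y(-\lfloor\Theta\rfloor)\subset\I_\zeta$. The number $\delta$ is
the sum of the terms $-(k_iZ_{x_i}-\Delta_{x_i})^2$. Such a term equals
$\delta(x_i,k_i)$ if $x_i$ is smooth, and
$\delta(x_i,k_i)-4k_iK_YZ_{x_i}$ if $x_i$ is singular. Hence
$\delta\le\sum\delta(x_i,k_i)$, and equality forces $\Delta_{x_i}=0$ at
each singular $x_i$. Now apply Theorem~\ref{main}.

Its first alternative can occur only in Theorem~\ref{one}, with
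$L^2=\delta=\delta(x,k+1)$. Then $M$ is $f^*L-(k+2)Z_x$ for smooth $x$ and
$f^*L-(k+1)Z_x$ for singular $x$. It is nef of square zero, so (2) holds
by 1.3.

Otherwise (a)--(d) give the required curve, and only the last sentence of
each statement about it remains to be checked. If $A$ generates
$(k-1)$-jets at $x$ and $m_x^k\subset\I_\zeta$, then global sections
surject onto $\O_\zeta(A)$, contrary to $\lambda\ne0$. For the same
reason, if the omission of $x_i$ makes \eqref{res} surjective, then
$x_i\in\zeta\subset D$.
\end{proof}

\begin{remarks}
(1) In \cite{La} the target of the map in (a) is printed as
$H^0(\I_\zeta\O_D(K_X+L))$. We read this as a misprint for the restriction
to $\zeta$.

(2) At a rational singularity which is not Du Val, the proof gives the
constant $-(nZ_x-\Delta_x)^2$, which is strictly smaller than
$\delta(x,n)$.
\end{remarks}

Put $l_k=\lfloor(k+2)^2/4\rfloor$. At a smooth point
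$\delta(x,k+1)=4l_k$ for even $k$. For odd $k$ we have
$\delta(x,k+1)=4l_k+1$, and another choice of $\Theta$ removes the extra
$1$. For $k=1$ it is the usual double blow-up of a tangent vector.

\begin{proposition}\label{odd}
Let $k$ be odd and let $x$ be a smooth point at which $A$ does not
generate $k$-jets. If $L^2>4l_k$, then case {\rm(1)} of Theorem~\ref{one}
holds, with $LD-l_k\le D^2$.
\end{proposition}

\begin{proof}
Write $k=2s-1$ and $m=m_x$, trivialize $A$ near $x$, and choose a relation
$\lambda$ on $\O_X/m^{k+1}$. The pairing $(g,h)\mapsto\lambda(gh)$ is well
defined between $m^s/m^{s+1}$ and $m^{s-1}/m^s$, which have dimensions
$s+1$ and $s$. So there is $g\in m^s\setminus m^{s+1}$ with
$gm^{s-1}+m^{k+1}\subset\I_\zeta$.

Take the minimal resolution of $X$ and blow up $x$. The leading form of
$g$ defines a divisor $p_1+\dots+p_s$ on the exceptional line, possibly
with repetitions. Blow up $p_1,\dots,p_s$ in turn, each time on the strict
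transform of this line. Let $E,F_1,\dots,F_s$ be the total transforms of
the exceptional curves of these $s+1$ blow-ups. They are mutually
orthogonal of square $-1$, and $\Delta_x=-E-\sum F_j$. Put
$$\Theta=kE+\sum F_j+\sum_{y\ne x}\Delta_y.$$

A germ $h$ of $f_*\O_Y(-\lfloor\Theta\rfloor)$ at $x$ lies in $m^k$. View
it as a section of $\O_Y(-kE)$ and restrict it to the strict transform of
the line. The result is the class of $h$ in $m^k/m^{k+1}$. It vanishes on
$\sum p_j$, because $F_j$ cuts out $p_j$, and so it is divisible by the
leading form of $g$. Thus $h\in gm^{s-1}+m^{k+1}\subset\I_\zeta$, and
Theorem~\ref{main} applies with
$$\delta=-\Bigl((k+1)E+2\sum F_j\Bigr)^2=(k+1)^2+4s=4l_k.$$
The assertions about $\zeta$ follow as before.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{La}}]\label{ample}
Let $X$ be smooth, let $A$ be $(k-1)$-jet ample but not $k$-jet ample, and
let $L^2\ge(k+2)^2$. Then at least one of the following holds.
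\begin{itemize}
\item[(1)] Some curve $D$ satisfies {\rm(c)} and $LD-l_k\le D^2$, and
$\O_D(A)$ is $(k-1)$-jet ample but not $k$-jet ample.
\item[(2)] $L^2=(k+2)^2$, $k$ is even, and $\epsilon(L,x)=k+2$ at some
point $x$ where $A$ does not generate $k$-jets.
\end{itemize}
\end{theorem}

\begin{proof}
Restriction to a subscheme preserves $(k-1)$-jet ampleness. Choose a
nonsurjective map \eqref{res} with $\sum k_i=k+1$. If $r=1$, apply
Theorem~\ref{one} for even $k$ and Proposition~\ref{odd} for odd $k$. If
$r\ge2$, then
\begin{equation}\label{sum}
\sum(k_i+1)^2<(k+2)^2,
\end{equation}
because $(a+b+1)^2-(a+1)^2-(b+1)^2=2ab-1>0$ for $a,b\ge1$. So
Theorem~\ref{several} applies. The integer $LD-D^2$ is then at most
$(k+2)^2/4$, and hence at most $l_k$.
\end{proof}

\section{Further remarks}

Theorem 3.3 of \cite{La} asserts that $D$ passes through all the points
$x_i$. Theorem~\ref{several} gives this whenever the set of points is
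minimal for the failure of \eqref{res}, as one can always arrange by
discarding points. Without such a condition the assertion is false.

\begin{example}
Let $X$ be the blow-up of $\mathbb P^2$ at a point, $E$ the exceptional
curve, $H$ the pull-back of a line, and $L=4H$. Then $E$ is a fixed
component of $|K_X+L|=|H+E|$. Take $x_1\in E$, $x_2\notin E$ and
$k_1=k_2=1$. The map \eqref{res} is not surjective, and
$L^2=16>8=\sum\delta(x_i,k_i)$. If $D\sim aH+bE$ passes through $x_2$ and
$L-2D$ is pseudoeffective, then $1\le a\le2$. Hence
$LD-D^2=a(4-a)+b^2\ge3$, whereas the required bound is $2$.
\end{example}

The cluster of a relation also gives the results of
\cite[Section 2]{La}. Recall that $A$ is \emph{$n$-very ample} if its
sections surject onto $\O_\zeta(A)$ for every cluster $\zeta$ of degree at
most $n+1$. The bound in (1) below is the case of two variables of the
bound attained by compressed Gorenstein algebras \cite{Ia}.

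\begin{proposition}
{\rm(1)} At a smooth point $x$, the largest degree of a Gorenstein cluster
with $m_x^{n+1}\subset\I_\zeta$ is $l_n$.

{\rm(2)} On a smooth surface, every $(l_k-1)$-very ample divisor is $k$-jet
ample.
\end{proposition}

\begin{proof}
(1) Put $a=\lfloor(n+1)/2\rfloor$ and $b=n+1-a$. As $\zeta$ is Gorenstein,
$\O_\zeta$ has a nondegenerate pairing of the form
$(u,v)\mapsto\lambda(uv)$. The subspaces $m_x^a\O_\zeta$ and
$m_x^b\O_\zeta$ are orthogonal, so their codimensions add up to at least
$\deg\zeta$. Thus
$$\deg\zeta\le\binom{a+1}2+\binom{b+1}2=(a+1)b=l_n.$$
Equality holds for $\I_\zeta=(z_1^{a+1},z_2^b)$, where $z_1,z_2$ are local
parameters.

(2) Suppose that \eqref{res} is not surjective and $\sum k_i=k+1$. By (1)
and \eqref{sum}, the cluster $\zeta$ of a relation has degree at most
$\sum l_{k_i-1}\le l_k$. Global sections do not surject onto
$\O_\zeta(A)$, so $A$ is not $(l_k-1)$-very ample.
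\end{proof}

\end{document}
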